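\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\orb}{\mathrm{orb}}

\title[Torsion first Chern classes]{Symplectic manifolds with torsion\\ first Chern class of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small
{\bf Abstract.} In every even dimension $\geq 8$ we construct closed symplectic manifolds whose first Chern class is torsion of any prescribed order. The symplectic counterpart of the index conjecture for Calabi-Yau varieties is therefore false. The examples are aspherical, and are fibred in tori over a surface, with multiple fibres.

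In dimension four the order is known to be at most two. We do not settle the case of dimension six, but we show that there the order is bounded for all fibrations of the kind considered here.}
\end{quote}

\section{Introduction}

\subsection{The index of a Calabi-Yau manifold}

Let $X$ be a smooth complex projective variety whose first Chern class vanishes in real cohomology. Some positive power of the canonical bundle is then trivial, and the least such exponent is called the index of $X$. The index conjecture asserts that it is bounded in terms of the dimension alone. In particular, the same should hold for the order of $c_1(X)$ in $H^2(X;\Z)$, which divides the index.

For surfaces the index divides $12$. Beauville \cite{beauville} obtained a bound for smooth threefolds. Esser, Totaro and Wang \cite{etw} discuss the conjecture for singular varieties and pairs, and give examples whose index grows very rapidly with the dimension. A recent preprint \cite{openai} announces a uniform bound in every fixed dimension, in the generality of semi-log-canonical pairs.

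The order of $c_1$ makes sense for any closed symplectic manifold, so one can ask whether the bound has a symplectic explanation. In real dimension four it does: Seiberg-Witten theory shows that if $c_1$ is torsion then $2c_1 = 0$, see \cite{li}. In higher dimensions symplectic Calabi-Yau manifolds are much more varied than algebraic ones. Fine and Panov \cite{fp1,fp2} produced six-dimensional examples with arbitrary finitely presented fundamental group and with large Betti numbers, and Akhmedov \cite{akhmedov} found others by fibre sums. These manifolds have $c_1 = 0$ integrally, so they do not bear on the order. We are not aware of an earlier discussion of the symplectic question above dimension four. Our main result answers it in all dimensions but one.

\begin{theorem} \label{th:main}
For all integers $d \geq 4$ and $N \geq 1$, there is a closed connected aspherical symplectic manifold $M$ of dimension $2d$ such that $c_1(M) \in H^2(M;\Z)$ has order exactly $N$.
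\end{theorem}

The examples belong to the following class. Give $T^{2k} = \R^{2k}/\Z^{2k}$ its standard symplectic form, so that $T^{2k} \rtimes \Sp_{2k}(\Z)$ acts on it by affine symplectic maps.

\begin{definition} \label{def:fibration}
Let $P$ be the round sphere, the Euclidean plane or the hyperbolic plane $\Hyp$. Let $\Gamma$ be a discrete cocompact group of orientation-preserving isometries of $P$, and
\[
\alpha: \Gamma \longrightarrow T^{2k} \rtimes \Sp_{2k}(\Z)
\]
a homomorphism such that the diagonal action of $\Gamma$ on $P \times T^{2k}$ is free. The quotient $M = \Gamma \backslash (P \times T^{2k})$, with the symplectic form induced by the product form, is called an {\em affine torus fibration}.
\end{definition}

\begin{theorem} \label{th:small}
Let $M$ be an affine torus fibration of dimension at most six. If $c_1(M)$ is torsion, then $120\, c_1(M) = 0$.
\end{theorem}

Thus the assumption $d \geq 4$ cannot be weakened within this class. We have not been able to decide whether the order is bounded for arbitrary symplectic six-manifolds. Nor does the construction give examples with finite fundamental group.

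\subsection{Roots of the shift}

Theorem \ref{th:main} can be expressed in terms of graded symplectic geometry \cite{seidel}. Take a symplectic manifold with a compatible almost complex structure and a nowhere vanishing complex volume form $\Omega$. A grading of a Lagrangian submanifold $L$ is a function $f: L \rightarrow \R$ such that $e^{-\pi i f}\,\Omega|L$ is real. Graded symplectic automorphisms act on the pairs $(L,f)$. Among them is the shift $[1]$, which covers the identity map and replaces $f$ by $f-1$.

\begin{cor} \label{th:roots}
For every $N \geq 1$ there is a closed connected symplectic eight-manifold with $c_1 = 0$, carrying a free symplectic action of $\Z/N$, such that a generator has a graded lift $\tilde\phi$ with $\tilde\phi^N = [2]$.
\end{cor}

So in a fixed dimension the double shift can have roots of every order.

\subsection{Outline of the paper}

The idea is easiest to explain by comparison with Kodaira's canonical bundle formula. Consider a torus fibration over a closed surface $\Sigma$, with $m$ multiple fibres of multiplicity $N$ obtained by dividing by translations. Its real first Chern class is the class of the fibre multiplied by
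\begin{equation} \label{eq:balance}
\chi(\Sigma) + \deg E - m\,(1 - 1/N),
\end{equation}
where $E \rightarrow \Sigma$ is the bundle of tangent spaces to the fibres. If this number is zero, what remains of $c_1$ is a torsion class which records the multiplicities. In algebraic geometry $E$ is dual to the Hodge bundle, so $\deg E \leq 0$, and there is little room for multiple fibres. In symplectic geometry either orientation of $\Sigma$ may be used, so $\deg E$ can be positive. It is limited only by the Milnor-Wood inequality. For fibres of real dimension six this allows $\chi(\Sigma) + \deg E > 0$. The surplus grows under coverings, and can then be cancelled by multiple fibres of any order.

Section \ref{sec:flat} constructs a flat $\Sp_6(\Z)$-bundle with such a surplus. We begin with three copies of the standard local system on a modular curve, and close up each cusp with a single handle. Section \ref{sec:fibrations} computes the integral first Chern class of an affine torus fibration, and proves the results stated above.

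The individual techniques have precedents. Symplectic forms on torus bundles go back to Thurston \cite{thurston}. In complex geometry, the canonical bundle of a curve of higher genus is played off against a family of fibres in Calabi's torus bundles \cite{calabi} and in their generalisations by Fei \cite{fei}. Degrees of flat symplectic bundles were studied by Milnor \cite{milnor}, Atiyah \cite{atiyah} and Meyer \cite{meyer}. Writing local monodromies as commutators, in order to obtain a bundle over a closed surface, is the method of \cite{ekkos}. Finally, Lemma \ref{th:commutator} uses an automorphism of infinite order to absorb a positive class, a device which also occurs in the work of Hashimoto and Sano \cite{hs}.

\section{Flat symplectic bundles} \label{sec:flat}

\subsection{Relative degrees}

Let $E$ be a symplectic vector bundle over a compact oriented surface $S$. A compatible complex structure, which is unique up to homotopy, gives a line bundle $\det_\C E$. Suppose that $\Lambda \subset E|\partial S$ is an oriented Lagrangian subbundle. Then $E|\partial S \cong \Lambda \otimes \C$, so the orientation determines a homotopy class of trivialisations of $\det_\C E$ along $\partial S$. We write $\deg(E,\Lambda) \in \Z$ for the resulting relative Chern number, and simply $\deg E$ if $S$ is closed.

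Three elementary properties will be used. The degree changes sign with the orientation of $S$. It is additive under direct sums and under gluing along boundary components. It vanishes if $\Lambda$ extends to an oriented Lagrangian subbundle over all of $S$.

\subsection{The modular curve of level thirteen}

Let $\Gamma(13) \subset \SL_2(\Z)$ be the principal congruence subgroup. It does not contain $-1$, and it acts freely on $\Hyp$. Its image in $\mathrm{PSL}_2(\Z)$ has index $13\,(13^2-1)/2 = 1092$. The stabiliser of each cusp is generated by an $\SL_2(\Z)$-conjugate of $\left(\begin{smallmatrix} 1 & 13 \\ 0 & 1 \end{smallmatrix}\right)$, so there are $1092/13 = 84$ cusps. Remove small open horocyclic neighbourhoods of them from $\Gamma(13)\backslash \Hyp$. This leaves a compact surface $Y$ with $84$ boundary circles and
\[
\chi(Y) = -1092/6 = -182.
\]
The standard action on $\R^2$ defines a flat symplectic plane bundle $V \rightarrow Y$. For each cusp choose a primitive vector of $\Z^2$ fixed by its stabiliser. These vectors give a nowhere zero flat section $s$ of $V|\partial Y$.

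\begin{lemma} \label{th:modular}
For one of the two orientations of $Y$, $\deg(V,\R s) = 91$.
\end{lemma}

\proof For $z \in \Hyp$ and $0 \neq v \in \R^2$, let $u(z,v)$ be the unit tangent vector at $z$ which points towards $[v] \in \R\mathrm{P}^1 = \partial\Hyp$. The map $u$ is $\SL_2(\R)$-equivariant. It therefore induces a map from the circle bundle of rays in $V$ to the unit tangent bundle of $Y$, and this is a connected double covering on each fibre. It takes $s$ to the outward normal field along $\partial Y$. By the Poincar\'e-Hopf theorem, the Euler number of $TY$ relative to that field is $\chi(Y)$. Hence $2\deg(V,\R s) = \pm 182$. \qed

From now on $Y$ carries the orientation given by the Lemma. We write elements of $\Sp_6(\Z)$ in blocks of size three, and embed $\SL_2(\Z)$ by
\begin{equation} \label{eq:diagonal}
\begin{pmatrix} a & b \\ c & d \end{pmatrix} \longmapsto
\begin{pmatrix} aI & bI \\ cI & dI \end{pmatrix}.
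\end{equation}
The corresponding flat bundle on $Y$ is $V^{\oplus 3}$. With the oriented Lagrangian boundary condition $\Lambda = (\R s)^{\oplus 3}$ it has
\begin{equation} \label{eq:273}
\deg(V^{\oplus 3},\Lambda) = 273.
\end{equation}

\subsection{Closing the cusps}

For a symmetric integer matrix $B$ of size three, and for $h \in \SL_3(\Z)$, define elements of $\Sp_6(\Z)$ by
\[
U(B) = \begin{pmatrix} I & B \\ 0 & I \end{pmatrix}, \qquad
D(h) = \begin{pmatrix} h & 0 \\ 0 & (h^{t})^{-1} \end{pmatrix}.
\]
Both preserve the Lagrangian subspace $\R^3 \oplus 0$ together with its orientation.

\begin{lemma} \label{th:commutator}
There are $h$ and $B$ such that, for all $n \in \Z$,
\[
D(h)\,U(nB)\,D(h)^{-1}\,U(nB)^{-1} = U(nI).
\]
\end{lemma}

\proof The left hand side equals $U(n(hBh^t - B))$. Take
\[
h = \begin{pmatrix} 0 & 0 & 1 \\ 1 & 0 & 1 \\ 0 & 1 & 0 \end{pmatrix}, \qquad
B = \begin{pmatrix} -4 & 0 & 3 \\ 0 & -2 & 3 \\ 3 & 3 & -3 \end{pmatrix}.
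\]
Then $\det h = 1$ and
\[
hBh^t = \begin{pmatrix} -3 & 0 & 3 \\ 0 & -1 & 3 \\ 3 & 3 & -2 \end{pmatrix} = B + I,
\]
as required. \qed

\begin{prop} \label{th:surplus}
There is a closed connected oriented surface $\Sigma$, and a homomorphism $\rho_0: \pi_1(\Sigma) \rightarrow \Sp_6(\Z)$ with associated flat bundle $E$,  such that
\[
\chi(\Sigma) = -266, \qquad \deg E = 273.
\]
Moreover, every finite index subgroup of $\pi_1(\Sigma)$ has a finite group of coinvariants in $\Z^6$.
\end{prop}

\proof At each boundary circle of $Y$, complete the chosen primitive vector to an oriented basis of $\Z^2$. In the resulting frame the monodromy of $V^{\oplus 3}$ is $U(\pm 13 I)$, and $\Lambda = \R^3 \oplus 0$.

Take a torus with one open disc removed. On it put the flat bundle whose monodromies along the two free generators are $D(h)$ and $U(\pm 13 B)$. By Lemma \ref{th:commutator}, the sign can be chosen so that this bundle may be glued to $V^{\oplus 3}$ along the given circle, compatibly with the orientations of the surfaces and with the integral symplectic structures. Both generators preserve the oriented subspace $\R^3 \oplus 0$. So $\Lambda$ extends over the new piece, which therefore has relative degree zero.

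Do this at all $84$ boundary circles. The outcome is a closed surface $\Sigma$ with $\chi(\Sigma) = -182 - 84 = -266$, and a flat bundle $E$ which has degree $273$ by \eqref{eq:273}.

The image of $\rho_0$ contains a copy of $\Gamma(13)$ embedded by \eqref{eq:diagonal}. Hence the image of any finite index subgroup contains $U(nI)$ and its transpose, for some $n > 0$. The coinvariants of these two matrices are killed by $n$. \qed

The essential point is the inequality $\chi(\Sigma) + \deg E = 7 > 0$. It also explains the choice of level. At level $\ell$, each cusp accounts for $-\ell/6 - 1$ in the Euler characteristic and for $\ell/4$ in the degree, and the sum of these is positive precisely when $\ell > 12$.

\section{Affine torus fibrations} \label{sec:fibrations}

\subsection{The first Chern class}

We begin with a standard observation about flat line bundles. Homology has integer coefficients throughout, and $A_{\mathrm{tors}}$ denotes the torsion subgroup of an abelian group $A$.

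\begin{lemma} \label{th:flat}
Let $M$ be a closed connected manifold, and $\xi$ the flat line bundle with holonomy $\theta: H_1(M) \rightarrow U(1)$. Then the order of $c_1(\xi)$ is equal to the order of the character $\theta|H_1(M)_{\mathrm{tors}}$.
\end{lemma}

\proof Identify $U(1) = \R/\Z$. Up to sign, $c_1(\xi)$ is the image of $\theta$ under the Bockstein map $H^1(M;\R/\Z) \rightarrow H^2(M;\Z)$. It vanishes iff $\theta$ lifts to a homomorphism $H_1(M) \rightarrow \R$, which happens iff $\theta$ is trivial on the torsion subgroup. Now apply this to the powers of $\xi$. \qed

Let $M = \Gamma\backslash(P \times T^{2k})$ be as in Definition \ref{def:fibration}, and let $\rho: \Gamma \rightarrow \Sp_{2k}(\Z)$ be the linear part of $\alpha$. The quotient $O = \Gamma\backslash P$ is a closed oriented orbifold. Say that it has genus $g$, and cone points of orders $n_1,\dots,n_m$. Then
\begin{equation} \label{eq:presentation}
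\Gamma = \Big\langle a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_m \;\Big|\;
x_j^{n_j} = 1,\;\; \textstyle\prod_i [a_i,b_i] \prod_j x_j = 1 \Big\rangle,
\end{equation}
where $x_j$ acts as a rotation through $2\pi/n_j$ about some point $z_j \in P$. Every nontrivial element which has a fixed point in $P$ is conjugate to a power of some $x_j$. From \eqref{eq:presentation} one sees that $H_1(\Gamma)_{\mathrm{tors}}$ is generated by the classes of the $x_j$. The orbifold Euler characteristic is
\[
\chi^{\orb}(O) = 2 - 2g - \textstyle\sum_j (1 - 1/n_j).
\]

Let $E_\rho = P \times \R^{2k}$ be the $\Gamma$-equivariant symplectic vector bundle defined by $\rho$. Since the action on $P$ is proper, $E_\rho$ admits an invariant compatible complex structure. We obtain an equivariant hermitian line bundle
\[
\mathcal{L} = TP \otimes_\C {\det}_\C E_\rho \longrightarrow P.
\]
The degree of an equivariant hermitian line bundle is, by definition, the integral over $O$ of the first Chern form of an invariant unitary connection. Thus
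\[
\deg \mathcal{L} = \chi^{\orb}(O) + \deg E_\rho.
\]
Let $\zeta_j \in U(1)$ be the number by which $x_j$ acts on the fibre $\mathcal{L}_{z_j}$, and $Z \subset U(1)$ the finite group generated by $\zeta_1,\dots,\zeta_m$.

\begin{prop} \label{th:order}
The class $c_1(M)$ is torsion iff $\deg \mathcal{L} = 0$. In that case its order divides $|Z|$. If in addition the coinvariants of $\rho$ in $\Z^{2k}$ are finite, the order is equal to $|Z|$.
\end{prop}

\proof The tangent bundle of $P \times T^{2k}$ is equivariantly isomorphic, as a symplectic vector bundle, to the pullback of $TP \oplus E_\rho$. Hence $\det_\C TM$ is the quotient of the pullback of $\mathcal{L}$.

The symplectic form $\eta$ of $T^{2k}$ is invariant under $\alpha$, so it descends to a closed two-form on $M$. Integration along the fibres gives
\[
\int_M c_1(M) \cup [\eta]^k = \deg\mathcal{L} \cdot \int_{T^{2k}} \eta^k.
\]
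Therefore $c_1(M)$ can be torsion only if $\deg \mathcal{L} = 0$.

Conversely, suppose that $\deg\mathcal{L} = 0$, and choose an invariant unitary connection on $\mathcal{L}$. Its curvature has an invariant primitive. To see this, take a normal subgroup $\Gamma' \subset \Gamma$ of finite index which acts freely on $P$. The curvature has integral zero over the closed surface $\Gamma'\backslash P$, so it is exact there, and one can average a primitive over $\Gamma/\Gamma'$. We may therefore assume that the connection is flat. Since $P$ is simply connected, it follows that $\mathcal{L} \cong P \times \C$, with $\Gamma$ acting on the second factor through a character $\psi$. Looking at the fibre over $z_j$ shows that $\psi(x_j) = \zeta_j$. In other words
\[
\psi(H_1(\Gamma)_{\mathrm{tors}}) = Z.
\]
The map $P \times T^{2k} \rightarrow M$ is a regular covering with group $\Gamma$. So $\pi_1(M)$ is an extension of $\Gamma$ by $\Z^{2k}$, in which $\Gamma$ acts on $\Z^{2k}$ through $\rho$, and there is an exact sequence
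\begin{equation} \label{eq:h1}
(\Z^{2k})_\Gamma \longrightarrow H_1(M) \stackrel{p}{\longrightarrow} H_1(\Gamma) \longrightarrow 0.
\end{equation}
By what we have said, $\det_\C TM$ is the flat line bundle associated to $\psi \circ p$. Lemma \ref{th:flat} shows that $c_1(M)$ is torsion, and that its order is the cardinality of $\psi(p(H_1(M)_{\mathrm{tors}}))$. This group is contained in $Z$. If the first term of \eqref{eq:h1} is finite, every preimage of a torsion element under $p$ is again torsion, so the group is all of $Z$. \qed

\subsection{Multiple fibres}

\proof[Proof of Theorem \ref{th:main}] For $N = 1$ one can take a torus. Multiplying by a two-torus preserves asphericity and the order of $c_1$. So it is enough to consider $d = 4$ and $N \geq 2$.

Let $\Sigma$, $\rho_0$ and $E$ be as in Proposition \ref{th:surplus}. Choose a connected unbranched covering $\Sigma' \rightarrow \Sigma$ of degree $N-1$. Write $\rho'$ for the restriction of $\rho_0$ to $\pi_1(\Sigma')$, and $E'$ for the pullback of $E$. Then
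\[
\chi(\Sigma') = -266\,(N-1), \qquad \deg E' = 273\,(N-1).
\]
Let $O$ be the orbifold with underlying surface $\Sigma'$ and $m = 7N$ cone points, all of order $N$. It has
\begin{equation} \label{eq:chi}
\chi^{\orb}(O) = -266\,(N-1) - 7N\,(1 - 1/N) = -273\,(N-1).
\end{equation}
This is negative, so $O = \Gamma\backslash\Hyp$ as an oriented orbifold, for a Fuchsian group $\Gamma$ with presentation \eqref{eq:presentation}. Killing the $x_j$ gives the quotient $\pi_1(\Sigma')$.

Let $\tau$ be the translation of $T^6$ by $(1/N,0,\dots,0)$. We define an affine action of $\Gamma$ on $T^6$ by
\[
\alpha(a_i) = \rho'(a_i), \qquad \alpha(b_i) = \rho'(b_i), \qquad \alpha(x_j) = \tau.
\]
The relations \eqref{eq:presentation} hold because $\tau^N = 1$, $\prod_i [\rho'(a_i),\rho'(b_i)] = 1$, and $N$ divides $m$. A nontrivial element of $\Gamma$ with a fixed point in $\Hyp$ is conjugate to some $x_j^l$ with $0 < l < N$. It acts on $T^6$ as a conjugate of $\tau^l$, hence without fixed points. So the diagonal action is free, and
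\[
M = \Gamma\backslash(\Hyp \times T^6)
\]
is an affine torus fibration of dimension eight. It is aspherical, because its universal cover is $\Hyp \times \R^6$.

The linear part $\rho$ of $\alpha$ is the composition of $\Gamma \rightarrow \pi_1(\Sigma')$ with $\rho'$. Therefore $E_\rho$ is the pullback of $E'$ under $\Hyp \rightarrow \Sigma'$. Since $O \rightarrow \Sigma'$ has degree one, $\deg E_\rho = 273\,(N-1)$. In view of \eqref{eq:chi} this gives $\deg\mathcal{L} = 0$.

The element $x_j$ acts on $T_{z_j}\Hyp$ by $e^{2\pi i/N}$, and it acts trivially on the fibre of $E_\rho$ at $z_j$. Hence $|Z| = N$. The coinvariants of $\rho$ are finite by the last part of Proposition \ref{th:surplus}. Proposition \ref{th:order} now shows that $c_1(M)$ has order exactly $N$. \qed

\proof[Proof of Corollary \ref{th:roots}] Take an eight-manifold $M$ as in Theorem \ref{th:main}, with a compatible almost complex structure. Since $Nc_1(M) = 0$, the class $c_1(M)$ is the Bockstein of an element of $H^1(M;\Z/N)$. So the canonical bundle is isomorphic to a flat line bundle whose holonomy $\theta$ takes values in the $N$-th roots of unity. Because $c_1(M)$ has order exactly $N$, $\theta$ maps onto that group.

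Let $\tilde{M} \rightarrow M$ be the connected $N$-fold covering defined by $\theta$. A nonzero flat section of the canonical bundle of $\tilde{M}$ is a complex volume form $\Omega$. In particular $c_1(\tilde{M}) = 0$. The covering group acts freely and symplectically, and it has a generator $\phi$ with $\phi^*\Omega = e^{-2\pi i/N}\Omega$. The constant choice of phase $-2/N$ defines a graded lift of $\phi$, which acts by
\[
\tilde\phi(L,f) = \big(\phi(L),\, f \circ \phi^{-1} - 2/N\big).
\]
The $N$-th power of $\tilde\phi$ covers the identity and has constant phase $-2$. Hence it is the shift $[2]$. \qed

\subsection{Fibres of small dimension}

We need two known results about a representation $\rho: \pi_1(S) \rightarrow \Sp_{2k}(\R)$, where $S$ is a closed oriented surface of genus at least two. Let $E_\rho$ be the associated flat bundle. The first result is the Milnor-Wood inequality \cite{milnor,domic-toledo},
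\begin{equation} \label{eq:mw}
|\deg E_\rho| \leq \tfrac{k}{2}\,|\chi(S)|.
\end{equation}
The second is a theorem of Burger, Iozzi and Wienhard \cite{biw}: if equality holds in \eqref{eq:mw}, then $\rho$ is injective.

\proof[Proof of Theorem \ref{th:small}] We have $k \leq 2$, and by Proposition \ref{th:order}
\begin{equation} \label{eq:zero}
\chi^{\orb}(O) + \deg E_\rho = 0.
\end{equation}
The same Proposition shows that the order of $c_1(M)$ divides the least common multiple of $n_1,\dots,n_m$. So it suffices to prove that each $n_j$ divides $120$.

If $P$ is the sphere, $\Gamma$ is finite. Then $\rho$ preserves a constant compatible complex structure, so $\deg E_\rho = 0$, while $\chi^{\orb}(O) > 0$. This contradicts \eqref{eq:zero}. If $P$ is the Euclidean plane, each $n_j$ is one of $2,3,4,6$.

Now let $P = \Hyp$. Choose a torsion-free subgroup $\Gamma' \subset \Gamma$ of finite index, and set $S = \Gamma'\backslash\Hyp$. By \eqref{eq:zero}, the flat bundle on $S$ defined by $\rho|\Gamma'$ has degree $|\chi(S)|$. It follows from \eqref{eq:mw} that $k = 2$ and that equality holds there. Hence $\rho|\Gamma'$ is injective. The kernel of $\rho$ is then a finite normal subgroup of a cocompact Fuchsian group, and so it is trivial.

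Consequently $n_j$ is the order of $\rho(x_j) \in \Sp_4(\Z)$. The eigenvalues of this matrix are roots of unity of degree at most four over $\mathbb{Q}$. Their orders therefore lie in $\{1,2,3,4,5,6,8,10,12\}$, and all these numbers divide $120$. \qed

\begin{remark}
In terms of \eqref{eq:balance}, the inequality \eqref{eq:mw} says that $\chi(\Sigma) + \deg E \leq 0$ for a flat bundle of rank four over a surface of higher genus. This leaves no surplus to be cancelled by multiple fibres. A family of six-dimensional examples with unbounded order would have to be built in a different way.
\end{remark}

\begin{thebibliography}{99}

\bibitem{akhmedov}
A.~Akhmedov, \emph{Symplectic Calabi-Yau 6-manifolds}, Adv. Math. \textbf{262} (2014), 115--125.

\bibitem{atiyah}
M.~F. Atiyah, \emph{The signature of fibre-bundles}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, pp.~73--84.

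\bibitem{beauville}
A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1 = 0$}, Classification of algebraic and analytic manifolds, Progr. Math., vol.~39, Birkh\"auser, 1983, pp.~1--26.

\bibitem{biw}
M.~Burger, A.~Iozzi, and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. \textbf{172} (2010), 517--566.

\bibitem{calabi}
E.~Calabi, \emph{Construction and properties of some 6-dimensional almost complex manifolds}, Trans. Amer. Math. Soc. \textbf{87} (1958), 407--438.

\bibitem{domic-toledo}
A.~Domic and D.~Toledo, \emph{The Gromov norm of the Kaehler class of symmetric domains}, Math. Ann. \textbf{276} (1987), 425--432.

\bibitem{ekkos}
H.~Endo, M.~Korkmaz, D.~Kotschick, B.~Ozbagci, and A.~Stipsicz, \emph{Commutators, Lefschetz fibrations and the signatures of surface bundles}, Topology \textbf{41} (2002), 961--977.

\bibitem{etw}
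L.~Esser, B.~Totaro, and C.~Wang, \emph{Calabi-Yau varieties of large index}, arXiv:2209.04597.

\bibitem{fei}
T.~Fei, \emph{A construction of non-K\"ahler Calabi-Yau manifolds and new solutions to the Strominger system}, Adv. Math. \textbf{302} (2016), 529--550.

\bibitem{fp1}
J.~Fine and D.~Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, Geom. Topol. \textbf{14} (2010), 1723--1763.

\bibitem{fp2}
J.~Fine and D.~Panov, \emph{The diversity of symplectic Calabi-Yau 6-manifolds}, J. Topol. \textbf{6} (2013), 644--658.

\bibitem{hs}
K.~Hashimoto and T.~Sano, \emph{Examples of non-K\"ahler Calabi-Yau 3-folds with arbitrarily large $b_2$}, Geom. Topol. \textbf{27} (2023), 131--152.

\bibitem{li}
T.-J. Li, \emph{Symplectic 4-manifolds with Kodaira dimension zero}, J. Differential Geom. \textbf{74} (2006), 321--352.

\bibitem{meyer}
W.~Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. \textbf{201} (1973), 239--264.

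\bibitem{milnor}
J.~Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{openai}
OpenAI, \emph{Uniform indices for semi-log-canonical log Calabi-Yau pairs}, preprint, October 2026, available at github.com/openai/math.

\bibitem{seidel}
P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149.

\bibitem{thurston}
W.~P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\end{thebibliography}

\end{document}
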